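\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\hP}{\widehat\Psi}
\newcommand{\by}{\overline y}
\newcommand{\sz}{\mathsf z}
\DeclareMathOperator{\res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Topological recursion in spin Hurwitz theory]{Topological recursion in spin Hurwitz theory: a classification of the hypergeometric BKP tau-functions that satisfy it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
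We give necessary and sufficient conditions for a hypergeometric tau-function of the 2-BKP hierarchy to satisfy the odd topological recursion, or its logarithmic version, with critical points of any order. No assumption is made on the dependence of the tau-function on $\hbar$. The weight must be rational or trigonometric, and its $\hbar$-deformation is unique and explicit. The classification contains exceptional families produced by a fixed point of the involution. We also prove that no $\hbar$-deformation turns the logarithmic recursion into the ordinary one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Topological recursion and hypergeometric tau-functions}
A hypergeometric tau-function depends on two series, a weight $\psi(y)$ and a function $y(z)$, and on their deformations in the genus parameter $\hbar$. In the KP case, topological recursion~\cite{EO} has been proved for a growing list of such data: for polynomial weight functions in~\cite{ACEH}, for two large families in~\cite{BDKS2}, and for further families, by means of the logarithmic recursion~\cite{Hock,LogTR}, in~\cite{Sympl,FamIII}. Each of these theorems starts from a family with a prescribed deformation and gives a sufficient condition.

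\subsection{The spin case}
The generating functions of weighted spin Hurwitz numbers are Orlov's hypergeometric 2-BKP tau-functions~\cite{Orlov}. Giacchetto, Kramer, and Lewa\'nski~\cite{GKL} conjectured that the numbers with completed cycles obey a $\Z_2$-equivariant, or odd, recursion. Alexandrov and Shadrin~\cite[Theorem 7.1]{AS} proved this for all polynomial $\psi$ and $y$ with simple critical points and with the deformation given by completed cycles. The closest later result is due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite[Appendix C]{Hypermaps}. They extend~\cite{AS} using symplectic duality and the logarithmic recursion, and prove a conjecture of~\cite{Alexandrov} on rational weights. Dualities for the equivariant recursion are also studied in~\cite{HLW}.

\subsection{The classification}
Our main result, Theorem~\ref{thm:main}, replaces sufficient conditions by a criterion. It applies to arbitrary formal series with non-constant leading terms. Put $\Psi=2\psi$. The logarithmic odd recursion holds if and only if its spectral curve is regular, so that the recursion is defined, and the following conditions are met.
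\begin{itemize}
\item Either $y$ and $\Psi'$ are rational, or $w=e^{ay}$ is rational in $z$ and $\Psi'$ is rational in $w$.
\item No pole of $\Psi'$ is a critical value of $y$.
\item If $y(\infty)$ is a pole of $\Psi'$, then $\deg w=1$, or this pole is simple with residue $1$ or $-\frac12$.
\item Up to a trivial rescaling, the deformation is the explicit one in~\eqref{eq:can}.
\end{itemize}
The ordinary recursion holds if and only if, in addition, the logarithmic correction terms are absent.

Sufficiency for rational weights is the subject of~\cite{Hypermaps}. More generally, when $y(\infty)$ is not a pole of $\Psi'$, sufficiency is the BKP counterpart of~\cite{Sympl}, and we claim no priority for it, although we give a direct proof. The contributions of this paper are the necessity of all four conditions, the families in the third condition together with their deformation, and the statement about the ordinary recursion. The KP analogue of the last statement is formulated as an expectation in~\cite[Section 3]{FamIII}.

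We study the recursion whose residues are taken at the zeros of $d\log X$, as in~\cite{AS}. Versions in which other points contribute~\cite{Degenerate,Hypermaps} are not classified here.

\subsection{Notation}
We write $\cS(u)=(e^{u/2}-e^{-u/2})/u$, and $[u^j]$ for the coefficient of $u^j$. A series in $\hbar$ is holomorphic, or rational, if all its coefficients are. In a local coordinate $\zeta$, the function $\zeta^l$ and the form $\zeta^{l}d\zeta/\zeta$ both have \emph{order} $l$. The operator $d\frac1{dx}$ sends a form $\vartheta$ to $d(\vartheta/dx)$. For $c\ne0$ we put
\[
\sigma_c(\p)=\frac{\hbar\p/2}{\sinh(\hbar\p/2c)}-c=-\frac{\hbar^2\p^2}{24c}+\cdots,\qquad
\kappa_c(\p)=\frac{\hbar\p}{2}\coth\frac{\hbar\p}{2c}-c=\frac{\hbar^2\p^2}{12c}+\cdots.
\]

\subsection{Organization of the paper}
Section~\ref{S2} recalls the closed formulas of~\cite{AS} and derives two tools from them. Section~\ref{S3} defines the recursion and treats the loop equations. Section~\ref{S4} introduces the admissible data and proves the projection property for them. Section~\ref{S5} establishes three obstructions. The classification and some examples are in Section~\ref{S6}.

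\section{Hypergeometric tau-functions and $n$-point differentials}\label{S2}

In this section we fix the normalization and prepare for the study of poles.

\subsection{Definitions}
Let $\overline\psi(\hbar^2,y)$ and $\by(\hbar^2,z)$ be formal power series, even in $y$ and odd in $z$ respectively, with non-constant leading terms $\psi(y)$ and $y(z)$. Let
\[
\tau=\sum_{\lambda\text{ strict}}2^{-\ell(\lambda)}
e^{2\sum_{(i,j)\in\lambda}\overline\psi(\hbar^2,\hbar(j-1/2))}
Q_\lambda(\mathbf t/2)Q_\lambda(\mathbf s/2),\qquad s_k=\frac{[z^k]\by}{k\hbar},
\]
where $Q_\lambda$ are the Schur Q-functions. We use the series
\[
\hP=\frac{2}{\cS(\hbar\p_y)}\overline\psi=\Psi+\sum_{g\ge1}\hbar^{2g}\Psi_g,\qquad
\by=y+\sum_{g\ge1}\hbar^{2g}y_g.
\]
We call $(\hP,\by)$ a \emph{deformation} of $(\Psi,y)$, and $\Psi_g(y(z))$, $y_g(z)$ its \emph{corrections}. For $\epsilon\in\hbar^2\C[[\hbar^2]]$, the deformation $(\hP+\epsilon,\by(\hbar^2,e^{-\epsilon}z))$ gives the same $\tau$. We say that it is \emph{equivalent} to $(\hP,\by)$.

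Put $\chi=\log z$, $x=\log X=\chi-\Psi(y(z))$, and $B(z_1,z_2)=\frac{z_1z_2}{(z_1-z_2)^2}+\frac{z_1z_2}{(z_1+z_2)^2}$. Define
\[
\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega_{g,n}
=\Big(2^n\sum_{k_i\text{ odd}}\frac{\p^n\log\tau}{\p t_{k_1}\cdots\p t_{k_n}}\Big|_{\mathbf t=0}\prod_iX_i^{k_i}+\delta_{n,2}B(X_1,X_2)\Big)\prod_idx_i.
\]
The differentials of~\cite{AS} are $2^{1-g-n}\omega_{g,n}$. This rescaling preserves the loop equations.

\subsection{Closed algebraic formulas}
Let
\begin{gather*}
\phi_t=e^{t\cS(t\hbar\p_y)\hP},\qquad L_j=e^{-t\Psi}\p_y^j\phi_t=(\p_y+t\Psi')^jL_0,\qquad
U=\sum_{i,j\ge0}\big(d\tfrac1{dx}\big)^i[t^i]L_j\,[u^j],\\
\eta_n=\prod_{i=1}^n\frac12\coth\frac{\hbar u_i}2\,e^{u_i(\cS(\hbar u_i\p_{\chi_i})\by(z_i)-y(z_i))}d\chi_i
\sum_{\gamma}\prod_{(k,l)\in\gamma}\Big(e^{\hbar^2u_ku_l\cS(\hbar u_k\p_{\chi_k})\cS(\hbar u_l\p_{\chi_l})B(z_k,z_l)}-1\Big).
\end{gather*}
Here $\gamma$ runs over connected simple graphs on $\{1,\dots,n\}$, and $(k,l)$ over the edges of $\gamma$. Let $U_i$ denote $U$ acting on $(z_i,u_i)$.

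\begin{theorem}[{\cite[Theorem 4.1, Propositions 4.3--4.5]{AS}}]\label{thm:closed}
For every deformation we have $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B(z_1,z_2)d\chi_1d\chi_2$, $\omega_n=U_1\cdots U_n\eta_n$ for $n\ge2$, and
\begin{equation}\label{eq:one}
\omega_1=\frac{y\,dx}\hbar+U\eta_1+\frac1\hbar\sum_{i\ge1}\big(d\tfrac1{dx}\big)^{i-1}[t^i]L_0\,dy.
\end{equation}
\end{theorem}

If $dx$, $dy$, and the corrections are rational, then so are the $\omega_{g,n}$ with $2g-2+n>0$. They have no poles along $z_i=\pm z_j$, since they are power series at the origin.

From now on, poles are taken in $z=z_1$, with the other variables generic. Taking principal parts commutes with $U_2,\dots,U_n$. So we write $u=u_1$ and $\eta=\eta_n$, and we study the form $\omega$ given by $U_1\eta$ for $n\ge2$ and by $\omega_1-y\,dx/\hbar$ for $n=1$. In each order in $\hbar$, the form $\eta^+=\eta-\delta_{n,1}d\chi/(\hbar u)$ is polynomial in $u$.

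\subsection{Test functions}
Let $dx$, $dy$, and the corrections be meromorphic at $q$, and let $f$ be holomorphic at $q$. We regard $f$ as a possibly multivalued function of $x$. Then $f(\chi-\Psi(y))$ is a function of two independent variables $\chi$ and $y$. For a series $G(t,y)$ that is polynomial in $t$ in each order in $\hbar$, put $G\cdot f=\sum_i([t^i]G)(-\p_x)^if$. Let
\[
F=L_0\cdot f,\qquad F^\flat=\frac{L_0-1}t\cdot f.
\]
If $f=e^{-tx}$ for a number $t\neq0$, then $F=e^{-t\chi}\phi_t$ and $F^\flat=(F-f)/t$.

\begin{lemma}\label{lem:test}
With $\p_y$ taken at fixed $\chi$, we have
\begin{equation}\label{eq:test}
\res_qf\omega=\res_q\Big(\sum_{j\ge0}\p_y^jF\,[u^j]\eta+\frac{\delta_{n,1}}\hbar F^\flat dy\Big).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\res_qfU\vartheta=\res_q\sum_j(L_j\cdot f)[u^j]\vartheta$ for any $\vartheta$, and likewise for the last term of~\eqref{eq:one}. By the chain rule, $\p_y(G\cdot f)=((\p_y+t\Psi')G)\cdot f$. Hence $L_j\cdot f=\p_y^jF$.
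\end{proof}

\subsection{Change of the deformation}
Suppose that two deformations of $(\Psi,y)$ agree modulo $\hbar^{2g}$, and that their coefficients of $\hbar^{2g}$ differ by $(\delta\Psi,\delta y)$. Let $V=(\delta\Psi+\Psi'\delta y)\p_x$. Theorem~\ref{thm:closed} gives
\begin{equation}\label{eq:var}
\theta:=\delta\omega_{g,1}=\delta y\,d\chi+\delta\Psi\,dy,\qquad \delta\omega_{g,2}=\mathcal L_V\omega_{0,2},
\end{equation}
where the Lie derivative acts on both arguments. Using $dx=d\chi-\Psi'dy$, we can solve for the variations:
\begin{equation}\label{eq:inv}
\delta\Psi=V(\chi)-\Psi'\frac\theta{dx},\qquad \delta y=\frac\theta{dx}-V(y).
\end{equation}

\begin{lemma}\label{lem:unique}
\textup{(i)} Two deformations with the same $\omega_1$ and $\omega_2$ are equivalent.

\textup{(ii)} If $dx$, $dy$, and all stable $\omega_{g,1}$, $\omega_{g,2}$ are rational, then all corrections are rational.
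\end{lemma}

\begin{proof}
Write $V=\nu(z)\p_z$, where $\nu$ is odd. Then
\[
\mathcal L_V\omega_{0,2}=2\,d_1d_2\frac{z_2\nu(z_1)-z_1\nu(z_2)}{z_1^2-z_2^2}.
\]
If this vanishes, then $V=cz\p_z$. If also $\theta=0$, then $(\delta\Psi,\delta y)=(c,-cz\p_zy)$, and the equivalence with $\epsilon=c\hbar^{2g}$ removes this difference. Induction on $g$ gives (i).

For (ii), compare the deformation with its truncation modulo $\hbar^{2g}$, which is rational by induction. Then $\theta$ and $\mathcal L_V\omega_{0,2}$ are rational. The coefficients of $dz_2$ and $z_2^2dz_2$ in the latter show that $d(\nu/z^2)$ and $d(\nu/z^4)$ are rational. Hence $\nu$ is rational, and~\eqref{eq:inv} applies.
\end{proof}

\section{Loop equations}\label{S3}

In this section we define the recursion and remove the simplicity assumption from the loop equations of~\cite{AS}.

\subsection{The odd recursion}
We call the spectral curve $(\C\mathrm P^1,x,y)$ \emph{regular} if $dx$ and $dy$ are rational and every zero of $dx$ lies in $\C^*$ and is neither a zero nor a pole of $dy$. This is the usual setting of the recursion. A zero at $\infty$ is excluded because it is a fixed point of $z\mapsto-z$, and $\omega_{0,2}(z,-z)$ is undefined.

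Near a zero $p$ of $dx$, the map $x$ is a branched cover of some degree $r$. For a set $I$ of further variables and $1\le k\le r$, put
\[
\mathcal E^k_I=\frac1{dx^k}\sum_{Z}\sum_{\pi}\prod_{J\in\pi}\omega_{|J|}(J).
\]
Here $Z$ runs over the $k$-element subsets of a local fibre of $x$, and $\pi$ over the set partitions of $Z\sqcup I$ all of whose blocks meet $Z$. The \emph{loop equations} say that all $\mathcal E^k_I$ are holomorphic at $x(p)$. For $r=2$ they are the linear and quadratic loop equations.

Following~\cite{LogTR}, a simple pole $q$ of $dy$ is \emph{vital} if $dx$ has no pole at $q$.

\begin{definition}
The tau-function satisfies \emph{TR} if the curve is regular and the $\omega_{g,n}$ with $2g-2+n>0$ are rational, satisfy the loop equations at the zeros of $dx$, and have no other poles. It satisfies \emph{LogTR} if the same holds with one change: at each vital point $q$, the form $\omega_{g,1}$ has the principal part of $[\hbar^{2g}]\sigma_c(\p_x)\log(z-q)\,dx$, where $c=\res_qdy$.
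\end{definition}

For simple zeros, TR is the odd recursion of~\cite[Section 7.1]{AS}. In general it is the Bouchard--Eynard recursion~\cite{BE,BBCCN}. Each of TR and LogTR determines the $\omega_{g,n}$ uniquely. Indeed, $\sum_k(-y(z))^{r-k}\hbar^k\mathcal E^k_I$ contains the differential of highest $2g-2+n$ with the factor $\prod_{z'}(y(z')-y(z))/dx$, where $z'$ runs over the rest of the local fibre. This factor is finite and nonzero at $p$, so the principal parts are determined recursively.

\begin{remark}
Other compact curves give nothing new. Suppose that $\omega_{0,2}$ extends to a compact curve with an involution extending $z\mapsto-z$, with poles only on the diagonal and on the graph of the involution. Its Taylor coefficients $dz/z^2$ and $dz/z^4$ are then meromorphic, and hence so is $z$. The position of the poles forces $\deg z=1$.
\end{remark}

\subsection{Critical points of any order}

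\begin{proposition}\label{prop:loop}
Suppose that the curve is regular, and that the corrections are rational and holomorphic at the zeros of $dx$. Then the loop equations hold.
\end{proposition}

\begin{proof}
When all zeros of $dx$ are simple, this is~\cite[Theorem 5.1]{AS}. In general we use a limit argument in the spirit of~\cite{BE,Limits}.

Replace $\hP$ by $\lambda\hP$, so that $x_\lambda=\chi-\lambda\Psi$. The zeros of $dx_\lambda$ solve $d\Psi/d\chi=1/\lambda$. The function $d\Psi/d\chi$ is non-constant, since it vanishes at $z=0$. So for generic $\lambda$ the zeros are simple and the hypotheses of the proposition hold.

Let $p_i(\lambda)$ be the zeros that tend to $p$ as $\lambda\to1$. We have $\frac d{d\lambda}x_\lambda(p_i)=-\Psi(y(p_i))$, and $\Psi$ is a local coordinate at $p$ because $d\Psi=d\chi$ there. So the critical values $x_\lambda(p_i)$ are distinct for generic $\lambda$.

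Fix a small disc $D$ around $x(p)$. Over each critical value exactly two of the $r$ sheets meet. Near this value, $\mathcal E^k_I$ is a combination, with holomorphic coefficients, of $1$ and of the linear and quadratic loop expressions for these two sheets. In these expressions the points on the other sheets are treated as additional variables. Thus $\mathcal E^k_I$ is holomorphic in $D$. By Theorem~\ref{thm:closed} it converges uniformly on $\p D$ as $\lambda\to1$, so the limit is holomorphic in $D$.
\end{proof}

\section{Admissible data and the projection property}\label{S4}

In this section we describe the data that appear in the classification and locate the poles of their differentials.

\subsection{Admissible data}
We say that $(\Psi,y)$ has \emph{rational type} if $y(z)$ and $\Psi'(y)$ are rational. It has \emph{trigonometric type} if, for some $a\ne0$, the function $w=e^{ay}$ is rational in $z$ and $\Psi'$ is rational in $w$. We then choose $a$ so that $\frac{2\pi i}a\Z$ is the group of periods of $dy$, and we take the values of $y$ modulo this group. Note that $w(0)=1$ and $w(-z)=1/w(z)$.

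By \emph{poles of $\Psi'$} we mean poles at finite values of $y$. Since $\Psi'$ is regular at $0$, the value $y(\infty)$ can be such a pole only in the trigonometric type with $w(\infty)=-1$.

\begin{definition}
The pair $(\Psi,y)$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] it has rational or trigonometric type, and the curve is regular;
\item[(A2)] $dy$ does not vanish at any $q\in\C\mathrm P^1$ such that $y(q)$ is a pole of $\Psi'$;
\item[(A3)] if $y(\infty)$ is a pole of $\Psi'$, then either $\deg w=1$, or this pole is simple with residue $1$ or $-\frac12$.
\end{itemize}
\end{definition}

Assume (A1) and (A2). For a pole $b$ of $\Psi'$, put $\ell_b=\log(y-b)$ in the rational type and $\ell_b=\log\sinh\frac{a(y-b)}2$ in the trigonometric type. Consider the deformations
\begin{equation}\label{eq:can}
\hP=\Psi+\sum_bK_b(\p_y)\ell_b,\qquad
\by=y+\sum_q\sigma_{c_q}(\p_\chi)\log(z-q).
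\end{equation}
The second sum runs over the poles of $dy$ with residue $c_q\ne0$, and is empty in the rational type. Each $K_b$ is one of the two operators
\[
K^{\rm fin}_b=\begin{cases}\sigma_c&\text{if $b$ is simple with residue $c$},\\0&\text{otherwise},\end{cases}
\qquad
K^{\infty}_b=\begin{cases}\kappa_{1+c}-\kappa_1&\text{if $b$ is simple with residue $c$},\\-\kappa_1&\text{otherwise}.\end{cases}
\]
The second is used only for $b=y(\infty)$. In that case $c\ne-1$. Indeed, $dx$ is invariant under $z\mapsto-z$, so at $\infty$ it has either a zero or a pole, and regularity forces a pole.

The \emph{canonical deformation} has $K_b=K^\infty_b$ for $b=y(\infty)$ and $K_b=K_b^{\rm fin}$ for all other $b$. The operator $\sigma_c$ comes from~\cite{Hock,LogTR}. The identity $\coth\frac A2-\coth A=1/\sinh A$ gives
\begin{equation}\label{eq:spor}
\kappa_{1+c}-\kappa_1=\sigma_c\qquad\text{for }c=1\text{ and }c=-\tfrac12.
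\end{equation}

\subsection{Two local computations}
Put $\Pi_N(\xi;h)=\prod_{i=0}^N(\xi+(i-\frac N2)h)$ and $\Pi_{-1}=1$. Let $m\ge1$ be an integer, and let $t=m/c$ and $h=\hbar/c$. With $A=h\p_\xi/2$, the operators $\sinh mA/\sinh A$ and $\sinh mA\coth A$ are finite combinations of shifts of $\xi$. This gives
\begin{align}
e^{t\cS(t\hbar\p_\xi)(c+\sigma_c)\log\xi}&=\Pi_{m-1}(\xi;h),\label{eq:P1}\\
e^{t\cS(t\hbar\p_\xi)(c+\kappa_c)\log\xi}&=R\,\Pi_{m-2}(\xi;h)=R^{-1}\Pi_m(\xi;h),\qquad R=\xi\sqrt{1-\frac{t^2\hbar^2}{4\xi^2}}.\label{eq:P2}
\end{align}

\begin{lemma}\label{lem:flow}
Let $d\Phi(v)$ have a pole of order $r+1\ge1$ at $v=0$, and let $x=s-\Phi(v)+\mathrm{const}$. There is a function $\sz$ of $x$ that equals $v$ times a holomorphic unit near $(s,v)=(0,0)$ and has the following property. Give $t^iv^l$ the weight $ir+l$. If all terms of $G(t,v)$ have weight at least $e$, then $G\cdot\sz^m$ is $v^{m+e}$ times a holomorphic function of $(s,v)$.
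\end{lemma}

\begin{proof}
The vector field $Y=-(d\Phi/dv)^{-1}\p_v$ vanishes to order $r+1$ at $0$. Let $\sz$ be the image of $v$ under its flow for time $s$. Then $\Phi(\sz)=\Phi(v)-s$, so $\sz$ depends only on $x$. Moreover, $\p_x^i\sz^m=(Y^iv^m)|_{v=\sz}$ is divisible by $v^{m+ir}$.
\end{proof}

\subsection{The projection property}

\begin{proposition}\label{prop:proj}
Assume \textup{(A1)}, \textup{(A2)}, and~\eqref{eq:can}, and let $q$ be a point that is not a zero of $dx$. If $y(q)$ is a pole $b$ of $\Psi'$, assume that $K_b=K_b^{\rm fin}$ when $q\ne\infty$ and that $K_b=K_b^\infty$ when $q=\infty$. Then $\omega$ is holomorphic at $q$, unless $n=1$ and $q$ is vital. In that case $\omega_1$ has the principal part required by LogTR.
\end{proposition}

\begin{proof}
We first note that $\omega$ has no residues. Since $L_j|_{t=0}=\delta_{j,0}$, modulo exact forms $\omega$ equals $[u^0]\eta$ for $n\ge2$, and $\hbar^{-1}((\by-y)d\chi+(\hP-\Psi)dy)$ for $n=1$. The first expression is exact because $B\,d\chi$ is. The second is exact by~\eqref{eq:can}.

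So it suffices to show either that $\omega$ has order at least $0$, or that $\res_q\sz^m\omega=0$ for a local coordinate $\sz$ and all $m\ge1$.

\smallskip
\emph{Case 1: $y$ is holomorphic at $q$, and $y(q)$ is not a pole of $\Psi'$.} The functions $L_j$ and $\eta/d\chi$ are holomorphic. If $q\in\C^*$, then $d\frac1{dx}$ preserves holomorphic forms. If $q=0$ or $q=\infty$, then $dx$ has a simple pole and $d\frac1{dx}$ does not lower the order.

\smallskip
\emph{Case 2: the type is rational, and $y$ has a pole of order $k$ at $q$.} We count weights as in~\cite{BDKS2,AS,Degenerate}. Let $r$ and $r_0\in\{0,1\}$ be the orders of $dx$ and $d\chi$. Then $r\le r_0\le k$, so $d\Psi$ has order at least $r$. Also $\hP-\Psi$ has order at least $2k$, and $\p_y$ raises orders by at least $k$.

Extend the order to a weight by giving $t$ the weight $-r$ and $u$ the weight $k$. Then $L_0-1$ has weight at least $\min(2k-2r,2k-r)\ge0$, and $L_j$ has weight at least $jk$. Since $d\frac1{dx}$ lowers the order by at most $r$, the operator $U$ does not lower the weight. The last term of~\eqref{eq:one} has order at least $\min(k-r,k)\ge0$.

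In $\eta$, the factor $\coth(\hbar u/2)d\chi$ has weight $r_0-k$, and its terms other than the first have weight at least $r_0+k$. The exponent $u(\cS(\hbar u\p_\chi)-1)y$ has weight at least $2(k-r_0)$. Each edge at the first vertex has weight at least $k+1-r_0$, because $B$ vanishes at $z=\infty$. So $\eta^+$ has weight at least $0$, and $\omega$ has order at least $0$.

\smallskip
\emph{Case 3: $q\in\C^*$, and $b=y(q)$ is a pole of $\Psi'$.} By (A2), $\xi=y-b$ is a local coordinate. The form $\eta$ is holomorphic. By~\eqref{eq:test}, it suffices to show that $F$ and $F^\flat$ are holomorphic in $(\chi,\xi)$.

If the pole is simple with residue $c$, take $f=e^{-mx/c}$, which is the $m$-th power of a local coordinate. By~\eqref{eq:P1}, $\phi_{m/c}$ is holomorphic, and hence so are $F$ and $F^\flat$.

If the pole has order $r+1\ge2$, apply Lemma~\ref{lem:flow} with $\Phi=\Psi$, $v=\xi$, $s=\chi-\chi(q)$, and take $f=\sz^m$. The series $\log L_0$ consists of terms $t^{2i+1}\p_y^{2i}\Psi$ with $i\ge1$, of weight at least $2i(r-1)$, and of terms $t^{2i+1}$ times a holomorphic function. So $L_0-1$ has weight at least $r-1$, and $(L_0-1)/t$ has weight at least $-1$. Again $F$ and $F^\flat$ are holomorphic.

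\smallskip
\emph{Case 4: the type is trigonometric, and $dy$ has a pole at $q$ with residue $c$.} Here $q\in\C^*$, the function $v=e^{y/c}$ is a local coordinate, and $\hP-\Psi=O(v)$. If $F=\sum_lF_l(\chi)v^l$, then
\begin{equation}\label{eq:modes}
\sum_{j\ge0}\p_y^jF\,[u^j]\eta=\sum_lF_l\,v^l\,\eta^+\big|_{u=l/c}.
\end{equation}
In each order in $\hbar$, only finitely many $l$ contribute to the principal part. Put
\begin{equation}\label{eq:Al}
A_l=v^l(u\eta_1)\big|_{u=l/c}=\Big(\frac u2\coth\frac{\hbar u}2\,e^{u\cS(\hbar u\p_\chi)\by}\Big)\Big|_{u=l/c}d\chi.
\end{equation}
By~\eqref{eq:P1} with $\xi=\chi-\chi(q)$, the form $A_l$ is holomorphic for $l\ge1$. So the terms of~\eqref{eq:modes} with $l\ge1$ are holomorphic whenever the $F_l$ are.

Suppose that $q$ is not vital, so that $d\Psi$ has a pole of order $r+1\ge1$. Apply Lemma~\ref{lem:flow} with $\Phi=\Psi$ and $s=\chi-\chi(q)$, and take $f=\sz^m$. Since $\p_y=c^{-1}v\p_v$ does not lower orders, $L_0-1$ has weight at least $r$. So $F$ and $F^\flat$ are holomorphic and divisible by $v$, and~\eqref{eq:test} vanishes.

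Suppose that $q$ is vital. Then $\hP$ is holomorphic in $v$, and $x$ is a local coordinate. Take $f=e^{-tx}$. These functions detect the principal part as $t$ varies over $\C^*$. Only the term $l=0$ of~\eqref{eq:modes} remains, with $F_0=e^{-t(\chi-\hP|_{v=0})}$. For $n\ge2$ this term is holomorphic. For $n=1$ it equals $\hbar^{-1}F_0(\by-y)d\chi$. Adding the term with $F^\flat$ and integrating by parts, we get
\begin{equation}\label{eq:vital}
\hbar\res_qe^{-tx}\omega=\frac1t\Big(\res_qe^{-t(\chi-\hP|_{v=0})}d\by-c\,e^{-tx(q)}\Big).
\end{equation}
For~\eqref{eq:can}, the right hand side equals $e^{-tx(q)}\sigma_c(t)/t=\res_qe^{-tx}\sigma_c(\p_x)\log(z-q)\,dx$, as required.

\smallskip
\emph{Case 5: $q=\infty$, and $b=y(\infty)$ is a pole of $\Psi'$.} Both $\xi=y-b$ and $\zeta=1/z$ are local coordinates. Put
\[
\tilde\chi=\chi+\log\xi,\qquad\Phi=\Psi+\log\xi,\qquad\widehat\Phi=\hP+(1+\kappa_1)\log\xi.
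\]
Then $x=\tilde\chi-\Phi$, and $\tilde\chi$ is holomorphic on the curve at $\infty$. By the choice of $K_b^\infty$, modulo holomorphic terms $\widehat\Phi-\Phi$ equals $\kappa_{1+c}\log\xi$ for a simple pole and $0$ otherwise.

Let $L^\Phi$ be the series $L_0$ built from $\Phi$ and $\widehat\Phi$. With $R$ as in~\eqref{eq:P2}, we have
\[
L_0=M R^{-1}L^\Phi,\qquad M=R\,e^{t\log\xi-t\cS(t\hbar\p_\xi)(1+\kappa_1)\log\xi}.
\]
The coefficients of $M$ are polynomial in $t$, and $M|_{t=0}=\xi$. By~\eqref{eq:P2}, $M|_{t=-N}=\xi^{-N}\Pi_N(\xi;\hbar)$ for all integers $N\ge1$. Put
\[
P=(R^{-1}L^\Phi)\cdot f,\qquad P^\flat=\frac{\xi R^{-1}L^\Phi-1}t\cdot f.
\]
For a simple pole take $f=e^{-mx/(1+c)}$. Then $P$ and $P^\flat$ are holomorphic in $(\tilde\chi,\xi)$ by~\eqref{eq:P2}. For a pole of order $r+1\ge2$ take $f=\sz^m$ from Lemma~\ref{lem:flow}, with $v=\xi$ and $s=\tilde\chi-\tilde\chi(\infty)$. As in Case 3, $\xi R^{-1}L^\Phi-1$ has weight at least $r-1$, so $P$ and $P^\flat$ are again holomorphic.

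With $t$ acting as $-\p_{\tilde\chi}$, we have $F=M\cdot P$ and $F^\flat=\frac{M-\xi}t\cdot P+P^\flat$. Thus~\eqref{eq:test} equals
\[
\Lambda(P)=\res_\infty\Big(\sum_{j\ge0}\p_y^j(M\cdot P)[u^j]\eta+\frac{\delta_{n,1}}\hbar\Big(\frac{M-\xi}t\cdot P\Big)dy\Big).
\]
We claim that $\Lambda$ vanishes on all holomorphic $P$. Each coefficient of $\Lambda$ in $\hbar$ depends linearly on a finite jet of $P$. So it is enough to take $P=e^{-t(\tilde\chi-\tilde\chi(\infty))}\xi^l$ with $l\ge0$. The coefficients of $\Lambda(P)$ are then polynomial in $t$, so we may further assume that $t=-N$ with $N\ge1$ an integer.

Up to a constant factor, we now have $M\cdot P=\zeta^{-N}p(\xi)$ with $p=\xi^l\Pi_N(\xi;\hbar)$. Integration by parts turns the second residue in $\Lambda(P)$ into $\hbar^{-1}\delta_{n,1}\res_\infty\zeta^{-N}\big(\int_0^\xi p\big)d\chi$. Since $\int_0^\xi p=p(\p_u)\frac{e^{u\xi}-1}u\big|_{u=0}$, we obtain
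\begin{equation}\label{eq:Lam}
\Lambda(P)=\res_\infty\zeta^{-N}p(\p_u)\Big(e^{u\xi}\eta-\delta_{n,1}\frac{d\chi}{\hbar u}\Big)\Big|_{u=0}.
\end{equation}

Write $e^{u\xi}\eta=\frac12\coth(\hbar u/2)E\,d\chi$, and let $\mu=e^{\hbar u/2}$. Both $\by-b$ and $B$ are power series in $\zeta$ without constant term, and
\[
u\cS(\hbar u\p_\chi)\zeta^i=\frac{(\zeta\mu)^i-(\zeta/\mu)^i}{i\hbar}.
\]
So $[\zeta^N]E$ is a linear combination of $\mu^{-N},\mu^{2-N},\dots,\mu^N$ that vanishes at $\mu=1$. Its product with $\coth(\hbar u/2)=(\mu+\mu^{-1})/(\mu-\mu^{-1})$ is a linear combination of the same monomials. The operator $p(\p_u)$ annihilates each of them, because $\Pi_N(\xi;\hbar)$ vanishes at $\xi=-N\hbar/2,\dots,N\hbar/2$. The term $d\chi/(\hbar u)$ does not contribute to $[\zeta^N]$. Hence~\eqref{eq:Lam} vanishes.
\end{proof}

\section{Obstructions}\label{S5}

In this section we prove the necessity of admissibility and rule out TR in the presence of a vital point.

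\subsection{Genus zero}

\begin{proposition}\label{prop:g0}
Let the curve be regular and let $q$ be a zero of $dy$. If all $\omega_{0,n}$ with $n\ge3$ are holomorphic at $q$, then $\Psi$ is a holomorphic function of $y$ near $q$.
\end{proposition}

\begin{proof}
At $q=0$ this holds by definition. For $g=0$, Theorem~\ref{thm:closed} is a sum over trees. If the first vertex has valency $m$, it contributes $U(u^{m-1}\beta\,d\chi)|_{\hbar=0}$, where $\beta$ is a product of $m$ factors $B(z,z_i)$. The series $L_{m-1}|_{\hbar=0}$ is $t\Psi^{(m-1)}$ plus a combination of products $\prod_i t\Psi^{(j_i)}$ with at least two factors, where $j_i\ge1$ and $\sum j_i=m-1$. So $\Psi^{(n-2)}$ occurs only for the star centred at the first vertex, in the term
\begin{equation}\label{eq:star}
d\Big(\Psi^{(n-2)}\frac{d\chi}{dx}\prod_{i=2}^nB(z,z_i)\Big)\prod_{i=2}^nd\chi_i.
\end{equation}
For $n=3$ all other terms are holomorphic at $q$. We also use the identity
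\begin{equation}\label{eq:recip}
\frac{dx}{\Psi'd\chi}=\frac1{\Psi'}-\frac{dy}{d\chi}.
\end{equation}

Let $q\in\C^*$. If $\Psi'$ has a pole at $q$, then~\eqref{eq:recip} vanishes there, so $\omega_{0,3}$ has a pole. Thus $\Psi'$ is holomorphic and $dx\neq0$ at $q$. Suppose that $\Psi^{(j)}$ is the first derivative with a pole. Then~\eqref{eq:star} is the only singular term of $\omega_{0,j+2}$, a contradiction. So all $\Psi^{(j)}$ are holomorphic. In a coordinate $\zeta$ with $y-y(q)=\zeta^k$, this means that $\Psi$ contains only powers of $\zeta^k$.

Let $q=\infty$, and again write $y-y(q)=\zeta^k$. Here $k\ge3$ by parity, and $B$ has order $1$. If $d\Psi$ has a pole, then~\eqref{eq:recip} has order at least $k$, so $\omega_{0,3}$ has a pole. Thus $d\Psi$ is holomorphic. Consequently $dx$ has a simple pole, and $d\frac1{dx}$ preserves every nonzero order.

Suppose that $\Psi$ contains a power $\zeta^e$ with $k\nmid e$, and take the least such $e\ge1$. Then $\Psi^{(j)}$ has order $e-kj$ if this number is negative, and is holomorphic otherwise. Put $N(m)=m+e-k(m-1)$, which strictly decreases with $m$, and choose $n$ with $N(n-1)<0$. The term~\eqref{eq:star} has order exactly $N(n-1)$. A singular term from a vertex of valency $m$ has order at least $N(m)$, with strict inequality if it has two or more factors $\Psi^{(j_i)}$. So~\eqref{eq:star} cannot cancel, a contradiction.
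\end{proof}

\begin{lemma}\label{lem:descent}
Let $dy\ne0$ be a rational form. Let $\rho$ be a non-constant rational function that is a holomorphic function of $y$ near each zero of $dy$. Then either $y$ is rational and $\rho\in\C(y)$, or there is $a\ne0$ such that $e^{ay}$ is rational and $\rho\in\C(e^{ay})$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, the field $\C(\rho,\p_y\rho)\subset\C(z)$ is the function field of a rational curve $\Sigma$. The form $dy=d\rho/\p_y\rho$ is the pullback of a form $\vartheta$ on $\Sigma$.

Suppose that $\vartheta$ has a zero, and let $\xi$ be a rational local coordinate there. Then $dy$ vanishes at any preimage of this zero. Near such a preimage, $\rho$ and $\p_y\rho$ are holomorphic functions of $y$, and hence so is $\xi$. Since $y$ is also a holomorphic function of $\xi$, we get $dy/d\xi\ne0$, a contradiction.

A form on $\C\mathrm P^1$ without zeros has one double pole or two simple poles. In a suitable global coordinate it is therefore $d\xi$ or $d\xi/(a\xi)$.
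\end{proof}

\subsection{Genus one}

\begin{proposition}\label{prop:g1}
Assume \textup{(A1)} and \textup{(A2)}. If some deformation satisfies LogTR, then \textup{(A3)} holds.
\end{proposition}

\begin{proof}
Suppose that $b=y(\infty)$ is a pole of $\Psi'$ and that $\deg w>1$. By (A2), $\infty$ is a simple preimage of $w=-1$, so there is another preimage $q_0\in\C^*$.

Consider the two deformations~\eqref{eq:can} with $K_b=K_b^{\rm fin}$ and with $K_b=K_b^\infty$, and denote their first corrections by $\Psi_1^{\rm fin}$ and $\Psi_1^\infty$. By Proposition~\ref{prop:proj}, the differentials of the first are holomorphic at $q_0$ and at the zeros of $dy$. Those of the second are holomorphic at $\infty$. We compare each of them with the given deformation, using~\eqref{eq:var} with $g=1$. All corrections are rational by Lemma~\ref{lem:unique}.

At a point where the differentials of both deformations are holomorphic, \eqref{eq:var} shows that $\theta$ and $V$ are holomorphic. So is $V(\chi)$; at $\infty$ this is because $V$ vanishes there by parity. By~\eqref{eq:recip}, the form $dx/\Psi'$ is holomorphic and nonzero at $q_0$, and also at $\infty$ because there $c\neq-1$ for a simple pole. By~\eqref{eq:inv}, the function $\delta\Psi=\Psi_1-\Psi_1^{\rm fin}$ is holomorphic at $q_0$, and $\Psi_1-\Psi_1^\infty$ is holomorphic at $\infty$.

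Now let $q\in\C^*$ be a zero of $dy$. By~\eqref{eq:inv}, both $\delta\Psi$ and $\delta y$ are holomorphic at $q$. The difference $\delta\omega_{1,n}$ is the genus zero sum over trees with one vertex modified. At that vertex, either $L_j$ is replaced by $e^{-t\Psi}\p_y^j(t\,\delta\Psi\,e^{t\Psi})$, or a factor $u\,\delta y$ is inserted. Suppose that $\p_y^j\delta\Psi$ is the first derivative of $\delta\Psi$ with a pole at $q$. Then the only singular term of $\delta\omega_{1,j+2}$ is~\eqref{eq:star} with $\delta\Psi$ in place of $\Psi$, which is impossible. So $\delta\Psi$ is a holomorphic function of $y$ near $q$. The same is true at $0$ by definition, and $\infty$ is not a zero of $dy$.

By Lemma~\ref{lem:descent} and the choice of $a$, the function $\delta\Psi$ is rational in $w$. It is holomorphic at $q_0$, hence at $w=-1$, and hence at $z=\infty$. Therefore $\Psi_1^{\rm fin}-\Psi_1^\infty$ is holomorphic at $b$, which means that $[\hbar^2]K_b^{\rm fin}=[\hbar^2]K_b^\infty$. For a multiple pole this reads $0=-\frac1{12}$. For a simple pole it reads
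\[
-\frac1{24c}=\frac1{12(1+c)}-\frac1{12},\qquad\text{that is,}\qquad(c-1)(2c+1)=0.\qedhere
\]
\end{proof}

\subsection{Vital points}

\begin{proposition}\label{prop:vital}
Assume \textup{(A1)}, and let $q$ be a vital point. For every deformation whose corrections are meromorphic at $q$, some $\omega_{g,n}$ with $2g-2+n>0$ has a pole at $q$.
\end{proposition}

\begin{proof}
Suppose that none has. We use the notation $c$, $v$, $A_l$ of Case 4 above. Now $\Psi$ is holomorphic in $v$, while the corrections are a priori only meromorphic.

\smallskip
\emph{Step 1.} We show that $U(u^i\beta\eta_1)$ is holomorphic at $q$ for all $i\ge1$ and all holomorphic germs $\beta$.

Put $\langle\beta\rangle=u\cS(\hbar u\p_\chi)\beta$. For $m\ge1$, let $T_{g,m}(\beta_1,\dots,\beta_m)$ be the principal part of $[\hbar^{2g-1}]U(\eta_1\prod_i\langle\beta_i\rangle)$. In the formula for $\omega_{g,m+1}$, expand the exponentials on all edges, so that they become multiple edges. Each vertex other than the first then carries the factor $\hbar^{\text{valency}-1}$ times a power series in $\hbar$. Hence the principal part of $\omega_{g,m+1}$ is
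\[
T_{g,m}\big(B(\cdot,z_2),\dots,B(\cdot,z_{m+1})\big)\prod_{i\ge2}d\chi_i
\]
plus terms that are linear in the $T_{g',m'}$ with $2g'+m'<2g+m$.

The functions $\p_z^jB(q,z')$ of $z'$ are linearly independent. So the jets at $q$ of the germs $B(\cdot,z')$ span all finite jets, and by induction all $T_{g,m}$ vanish. Finally, $u=\langle1\rangle$, and $u\beta$ is a series in the terms $(\hbar u)^{2j}\langle\p_\chi^{2j}\beta\rangle$. This proves the claim.

\smallskip
\emph{Step 2.} Pair the forms of Step 1 with $f=e^{-tx}$, as in Lemma~\ref{lem:test} and~\eqref{eq:modes}. Since $\beta$ is arbitrary, the form
\[
\sum_l(l/c)^{i-1}\big([v^l]\phi_t\big)A_l
\]
is holomorphic for every $i\ge1$. In each order in $\hbar$, only finitely many $l$ contribute to its principal part. By the Vandermonde determinant, $A_l$ is holomorphic whenever $[v^l]\phi_t\ne0$ for some $t$.

For $l<0$, the form $\hbar A_l=v^ld\chi+O(\hbar)$ has a pole. So $\phi_t$ is holomorphic in $v$, and so is $\hP=\p_t\phi_t|_{t=0}$. Let $l_0\ge1$ be the order of $\Psi-\Psi|_{v=0}$, which is finite because $\Psi$ is non-constant. Then $[v^{l_0}]\phi_t\ne0$ for $t\ne0$, so $A_{l_0}$ is holomorphic.

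\smallskip
\emph{Step 3.} The derivation of~\eqref{eq:vital} used only two facts: that $\hP$ is holomorphic in $v$, and that $A_l$ is holomorphic for those $l\ge1$ that occur in $\phi_t$. So~\eqref{eq:vital} holds here, and its left hand side vanishes for all $t$. Put $\zeta=\chi-\chi(q)$ and $\epsilon=(\hP-\Psi)|_{v=0}=O(\hbar^2)$. We get $\res_qe^{-t\zeta}d\by=c\,e^{-t\epsilon}$, so $\by-c\log(\zeta-\epsilon)$ is holomorphic.

Substitute this into $A_{l_0}$ and shift $\zeta$ by $\epsilon$. It follows that
\[
e^{l_0\cS(h\p_\zeta)\log\zeta},\qquad h=l_0\hbar/c,
\]
is holomorphic. This series is homogeneous of degree $l_0$ in $(\zeta,h)$, so it must be a polynomial. But its logarithmic derivative is $\frac{l_0}h\log\frac{\zeta+h/2}{\zeta-h/2}$, which is not rational. This is a contradiction.
\end{proof}

\begin{remark}
The proof is unchanged if $\frac12\coth(\hbar u/2)$ and $B$ are replaced by $1/(2\sinh(\hbar u/2))$ and $z_1z_2/(z_1-z_2)^2$. These replacements give the KP formulas of~\cite{BDKS1}. So, at a vital point and for meromorphic corrections, it also confirms the expectation stated in~\cite[Section 3]{FamIII}.
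\end{remark}

\section{Topological recursion for weighted spin Hurwitz numbers}\label{S6}

In this section we combine the previous results and apply them to examples.

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\overline\psi(\hbar^2,y)$ and $\by(\hbar^2,z)$ be arbitrary formal power series, even in $y$ and odd in $z$ respectively, with non-constant leading terms.
\begin{enumerate}
\item The tau-function satisfies LogTR if and only if $(\Psi,y)$ is admissible and $(\hP,\by)$ is equivalent to the canonical deformation~\eqref{eq:can}.
\item It satisfies TR if and only if, in addition, there are no vital points. This last condition holds exactly when the type is rational, or the type is trigonometric and $\Psi'$ does not vanish at $w=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\Psi,y)$ be admissible, and take the canonical deformation. At a zero of $dx$, both $dy$ and $\Psi'=d\chi/dy$ are finite and nonzero, so the corrections are holomorphic there. Proposition~\ref{prop:loop} gives the loop equations.

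Proposition~\ref{prop:proj} applies at every other point. Indeed, suppose that $b=y(\infty)$ is a pole of $\Psi'$. By (A3), either $b$ has no other preimage, or $K_b^\infty=K_b^{\rm fin}$ by~\eqref{eq:spor}. Thus LogTR holds, and without vital points it coincides with TR.

Conversely, suppose that TR or LogTR holds. Then the curve is regular, and $\Psi'=(d\chi-dx)/dy$ is rational in $z$. It is odd and nonzero, and hence non-constant. Proposition~\ref{prop:g0} and Lemma~\ref{lem:descent} give (A1) and (A2).

If TR holds, then Lemma~\ref{lem:unique}(ii) and Proposition~\ref{prop:vital} show that there are no vital points. So LogTR holds in either case, and Proposition~\ref{prop:g1} gives (A3). The canonical deformation therefore satisfies LogTR on the same curve and has the same differentials. By Lemma~\ref{lem:unique}(i), the two deformations are equivalent.

Finally, $dy$ has no simple poles in the rational type. In the trigonometric type, a pole of $dy$ is vital exactly when $\Psi'$ vanishes there. By parity, $\Psi'$ vanishes at $w=0$ if and only if it vanishes at $w=\infty$.
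\end{proof}

\subsection{Rational type}

\begin{corollary}
Let $(\Psi,y)$ have rational type. Exclude the case in which $y$ has a pole of order $k$ at $\infty$ and $\Psi'(y)\sim1/(ky)$ as $y\to\infty$, where $dx$ vanishes at $\infty$. Then some deformation satisfies TR if and only if no pole of $\Psi'$ is a critical value of $y$. This deformation is unique up to equivalence.
\end{corollary}

\begin{proof}
We only have to check regularity. At a zero of $dx$ in $\C^*$, the form $d\Psi=d\chi$ has order $1$. At a zero of $dy$, the order of $d\Psi$ is a multiple of the ramification index of $y$. At a pole of $y$, it is even, because $\Psi'$ is odd. So a zero of $dx$ in $\C^*$ is neither of these. Outside the excluded case, $dx$ has a pole at $\infty$.
\end{proof}

For polynomial $\Psi$ and $y$, the canonical deformation is $\overline\psi=\frac12\cS(\hbar\p_y)\Psi$, $\by=y$. We recover~\cite[Theorem 7.1]{AS} without its simplicity assumption, together with a converse: up to equivalence, completed cycles give the only deformation for which the recursion holds.

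Two elementary weights are proposed in~\cite[Section 3.4]{AS}, each depending on a constant $c\neq0$. The weight $\overline\psi=\frac12\log(1+c^2y^2/2)$ is canonical. With $\by=y$ rational, it satisfies TR exactly when $\pm i\sqrt2/c$ are not critical values of $y$. For the other weight, $\psi=\frac12\log\frac{1+\sqrt{1+2c^2y^2}}2$, the derivative $\Psi'$ has branch points. So both TR and LogTR fail for every $y$ and every deformation.

\subsection{The exceptional families}
Let $p(z)$ be an odd rational function with $p(0)=0$. Suppose that its poles are simple and include $\infty$, and that the zeros of $1-p$ are simple. For $c\ne0,-1$, take
\[
y=\log\frac{1+p}{1-p},\qquad\Psi=c\log\cosh\frac y2,\qquad X=z(1-p^2)^{c/2}.
\]
Conditions (A1) and (A2) hold, and there are no vital points. We have $\deg w=\deg p$, and $y(\infty)=\pi i$ is a simple pole of $\Psi'$ with residue $c$. The canonical deformation is
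\[
\hP=\frac{\hbar\p_y}2\Big(\coth\frac{\hbar\p_y}{2(1+c)}-\coth\frac{\hbar\p_y}2\Big)\log\cosh\frac y2,\qquad
\by=\frac1{\cS(\hbar z\p_z)}\,y.
\]
For $p=z$ it satisfies TR for every $c\ne0,-1$. For $\deg p>1$ it satisfies TR when $c=1$ or $c=-\frac12$, and for all other $c$ no deformation does.

\end{document}
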